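\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cir}{{\mathbb S}^1}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Removing solitary points of rational curves]
{Removing solitary points of rational curves on real rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Koll\'ar and Mangolte that determines
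which embedded circles on a real rational surface are limits of rational curves
without real singular points. The main step removes the isolated real points of
a rational curve on the sphere by adding simple poles to its parametrization.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bochnak and Kucharz \cite{bk}, a smooth loop in the real locus
of a rational surface $S$ is a $C^\infty$-limit of real algebraic maps
$f\colon\PP^1\to S$. If the loop is embedded, then so are the nearby loops
$f|_{\PP^1(\RR)}$. The curve $f(\PP^1)$ may nevertheless have real singular
points, since $f$ can send two conjugate parameters to the same real point.
Such points are typically isolated in the real locus of the curve, and we call
them {\it solitary}. The much more general approximation theorems of
\cite{bw, wu} do not address them.

\begin{ques}
Can the approximating curves be chosen to have no solitary points?
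\end{ques}

\begin{defn}[Real-smooth curves]
Surfaces are smooth and projective over $\RR$; see (\ref{open.say}) for open
surfaces. Morphisms and birational maps are defined over $\RR$, and a surface
is {\it rational} if it is birational to $\PP^2$. As in \cite{km}, a curve is
{\it real-smooth} if none of its singular points is real.

Let $B$ be the conic $(x_1^2+x_2^2=x_0^2)\cong\PP^1$, so that $B(\RR)=\cir$.
An embedded circle $L\subset S(\RR)$, parametrized by
$\sigma\colon\cir\to S(\RR)$, can be
{\it approximated by real-smooth rational curves} if $\sigma$ is a
$C^\infty$-limit of maps $f|_{\cir}$, where $f\colon B\to C\subset S$ is the
normalization of a real-smooth curve.
\end{defn}

Koll\'ar and Mangolte answered the question completely.

\begin{thm}[\cite{km}]\label{main.thm}
Let $S$ be a rational surface and $L\subset S(\RR)$ a smoothly embedded circle.
Then the following conditions are equivalent.
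\begin{enumerate}
\item $L$ can be approximated by real-smooth rational curves.
\item The pair $\bigl(S(\RR),L\bigr)$ is diffeomorphic to
$\bigl(S'(\RR),C'(\RR)\bigr)$ for some smooth rational curve $C'$ on some
rational surface $S'$.
\item Either $S(\RR)$ is not a torus, or $L$ is not null-homotopic.
\end{enumerate}
\end{thm}

The implications
(\ref{main.thm}.1) $\Rightarrow$ (\ref{main.thm}.2) $\Rightarrow$
(\ref{main.thm}.3) are short, and for these we follow \cite{km}. The substance
of the theorem is (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.1). The
proof in \cite{km}, which is the only earlier one known to us, passes through
(\ref{main.thm}.2). It lists the topological types of pairs and realizes each
of them, using the minimal model program for pairs and a separate deformation
argument. The model curve is then carried to $S$ by the uniqueness theorem for
rational models \cite{bh, hm}. Finally, it is moved close to $L$ by the density
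of algebraic automorphisms in the diffeomorphism group \cite{km-cremona}. This
last result rests on work of Lukacki{\u\i} and on realizing generators of the
mapping class groups of non-orientable surfaces by Cremona transformations.

We prove (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.1) directly and use
none of these results. If $S(\RR)$ is not a torus, then $S$ has a birational
map to the sphere that is regular at all real points
(Lemma \ref{models.lem}). A rational curve on the sphere is given by one
complex rational function $g$, and its solitary points come from the solutions
of
$$
g(t)=g(1/\bar t),\qquad |t|\neq 1.
$$
Our main observation, Proposition \ref{poles.prop}, is that all these solutions
disappear when we add to $g$ one small simple pole for each solitary point.
The topology of $L$ plays no role in this case.

Adding a small pole at a zero of a rational harmonic function is a device from
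the theory of gravitational lenses. It was used by Rhie \cite{rhie}, and studied
in general by S\`ete, Luce and Liesen \cite{sll}, in order to create new zeros.
Our local model is like theirs, but the residue has the opposite sign and the
zero is destroyed.

On the torus we move a straight circle close to $L$ by algebraic shears. The
method is not new. It follows Zentner's version of Anders\'en--Lempert theory,
including a lemma that he attributes to Vogel; see \cite{zen} and, for higher
derivatives, \cite{sz}. Shears also appear in the work of Lukacki{\u\i} reviewed
in \cite{km-cremona}, and our algebraic shears are analogs of the twisting maps
of \cite{hm}. Section \ref{sec.torus} proves the special case that we need.

\begin{notation}\label{main.not}
Set $\Chat=\CC\cup\{\infty\}$. The coordinate $t=(x_1+ix_2)/x_0$ identifies
$B(\CC)$ with $\Chat$ and $B(\RR)$ with the unit circle. Conjugation becomes
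$t\mapsto t^*:=1/\bar t$. For a meromorphic function $g$ we write
$$
g^*(t):=\overline{g(t^*)}\qtq{and}\Delta g(t):=g(t)-g(t^*).
$$

Set $T:=B\times B$; its real locus is the torus. Let $Q\subset\PP^3$ be the
quadric $(x_1^2+x_2^2+x_3^2=x_0^2)$; its real locus is the sphere. The two
rulings give coordinates $(z,w)$ on $Q(\CC)\cong\Chat\times\Chat$ in which
conjugation is $(z,w)\mapsto(\bar w,\bar z)$. On $Q(\RR)$ the function $z$ is a
stereographic projection, whose center we are free to choose. Every
$g\in\CC(t)$ defines a morphism $(g,g^*)\colon B\to Q$ over $\RR$.

An {\it annulus} is a set $A=\{r\leq|t|\leq 1/r\}$ with $0<r<1$. We denote by
$\OO(A)$ the space of functions that are holomorphic near $A$, with the
$C^\infty$-topology on $A$.
\end{notation}

Apart from textbook material, the only result we quote is the classical list of
minimal surfaces \cite{com}; see \cite[Sec.2]{bm} for a modern statement.

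\begin{thm}[Comessatti]\label{com.thm}
Every rational surface is obtained from $\PP^2$, $Q$ or a Hirzebruch surface
$\FF_n$ by successively blowing up real points and pairs of conjugate non-real
points.\qed
\end{thm}

\section{Reduction to the sphere and the torus}

A {\it birational diffeomorphism} is a birational map that restricts to an
isomorphism between Zariski open neighborhoods of the real loci. Such a map
sends a real-smooth rational curve with real points to another one.

\begin{lem}\label{models.lem}
Let $S$ be a rational surface.
\begin{enumerate}
\item If $S(\RR)$ is a torus, then there is a birational diffeomorphism
$S\map T$.
\item Otherwise there is a birational map $\pi\colon S\map Q$ that is regular
at every point of $S(\RR)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X\geq Y$ if some birational map $X\map Y$ is regular on $X(\RR)$. This
relation is transitive. The inverse stereographic projection
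$$
(x:y:z)\mapsto (x^2+y^2+z^2:2xz:2yz:x^2+y^2-z^2)
$$
shows that $\PP^2\geq Q$. An elementary transformation centered at two
conjugate points of a minimal section is a birational diffeomorphism
$\FF_n\map\FF_{n+2}$.

Let $S=S_m\to\cdots\to S_0$ be given by Theorem \ref{com.thm}. Recall that
blowing up a real point makes the real locus non-orientable. For odd $n$ we have
$\FF_n\geq\FF_1\geq\PP^2$. Thus, if $S_0$ is $Q$, $\PP^2$ or $\FF_n$ with $n$
odd, then $S\geq Q$, and $S(\RR)$ is a sphere or is non-orientable.

In the remaining case $S_0$ is birationally diffeomorphic to $\FF_0\cong T$.
If no real point is blown up, the same holds for $S$. Otherwise $S(\RR)$ is
non-orientable, and the first real blow-up shows that $S\geq T'$, where $T'$ is
the blow-up of $T$ at a real point. Since $T'$ is also a blow-up of $\PP^2$ at
two real points, $S\geq Q$.
\end{proof}

We recognize real-smooth curves as follows.

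\begin{lem}\label{crit.lem}
Let $f\colon B\to S$ be a morphism such that $f|_{\cir}$ is an embedding and
$f^{-1}\bigl(S(\RR)\bigr)=\cir$. Then $f(B)$ is real-smooth and $f$ is its
normalization.
\end{lem}

\begin{proof}
The fiber over a real point of $f(B)$ is a single reduced point. Hence the
finite morphism $f$ is a closed immersion over a Zariski neighborhood of that
point.
\end{proof}

\section{Removing solitary points}\label{sec.poles}

We begin with a statement about functions of one variable. The factor $h$ will
ensure that the perturbed curve stays close to the original one after lifting
from $Q$ to $S$.

\begin{prop}\label{poles.prop}
Let $A$ be an annulus, $g_0\in\OO(A)$ and $h$ a non-constant polynomial whose
roots lie on $\cir$. Then there are arbitrarily small $u\in\OO(A)$ such that
$g:=g_0+hu$ is a rational function and, as points of $\Chat$,
$$
g(t)\neq g(t^*)\qtq{for every} t\in\Chat\setminus A.
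$$
\end{prop}

\begin{proof}
Let $K$ be the closure of $\Chat\setminus A$. Fix $b$ with $0<|b|<r$ and set
$\Sigma:=\{b,b^*,\infty,0\}$.

\medskip
{\it Step 1: Rational approximation.}
Write $g_0=p+hv_0$, where $p$ is a polynomial, $\deg p<\deg h$ and
$v_0\in\OO(A)$. By Runge's theorem, applied on a slightly larger annulus, $v_0$
can be approximated by a rational function $v$ with no poles besides $b$ and
$\infty$. After adding a small multiple of $t+(t-b)^{-1}$, both points are poles
of $v$. Set $g_1:=p+hv$. Then
\begin{equation*}
\mbox{the poles of $g_1$ are exactly $b$ and $\infty$, and $g_1/h$ has a pole
at $\infty$.}
\tag{\ref{poles.prop}.1}
\end{equation*}
In particular, $\Delta g_1$ tends to $\infty$ at each point of $\Sigma$.

\medskip
{\it Step 2: General position.}
If $|\zeta|=1$ then $|t^*-\zeta|=|t-\zeta|/|t|$. Hence
$|h(t^*)|=|t|^{-\deg h}|h(t)|$, and so $\Delta h$ has no zeros on
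$K\setminus\Sigma$. By Sard's theorem, the smooth map $\Delta g_1/\Delta h$ from
$K\setminus\Sigma$ to $\CC$ has arbitrarily small regular values $c$ that are
not attained on $\partial K$. Replace $v$ by $v-c$, hence $g_1$ by $g_1-ch$.
Then (\ref{poles.prop}.1) still holds. The zeros of $\Delta g_1$ in $K$ now lie
outside $A$, and the real Jacobian of $\Delta g_1$ is nonzero at each of them.
They do not accumulate at $\Sigma$, so they are finite in number.

\medskip
{\it Step 3: Adding poles.}
Since $\Delta g_1(t^*)=-\Delta g_1(t)$, these zeros come in pairs $\{a,a^*\}$.
The Jacobian has opposite signs at $a$ and $a^*$, because $t\mapsto t^*$
reverses orientation. Let $Z$ be the set of those zeros where it is negative.
For $a\in Z$ we thus have
$$
\Delta g_1(a+\xi)=\alpha_a\xi+\beta_a\bar\xi+O(|\xi|^2)
\qtq{with}|\alpha_a|<|\beta_a|.
$$
We claim that the function
$$
g:=g_1+\epsilon q,\qtq{where}
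q(t):=h(t)\sum_{a\in Z}\frac{\beta_a}{h(a)\,(t-a)},
$$
has the required property for $0<\epsilon\ll1$.

Consider the ratio $R:=\Delta q/\Delta g_1$. It is continuous on
$K^\circ:=K\setminus(\Sigma\cup Z\cup Z^*)$ and satisfies $R(t^*)=R(t)$.
By (\ref{poles.prop}.1), and since $q/h$ vanishes at $\infty$, the ratio tends
to $0$ at $b$ and at $\infty$. For $a\in Z$ we have
$\Delta q(a+\xi)=\beta_a/\xi+O(1)$, and therefore
\begin{equation*}
\frac1{R(a+\xi)}=|\xi|^2+\frac{\alpha_a}{\beta_a}\,\xi^2+O(|\xi|^3).
\tag{\ref{poles.prop}.2}
\end{equation*}
As $|\alpha_a/\beta_a|<1$, the right hand side has positive real part for small
$\xi\neq0$. So $\re R>0$ near $a$. By symmetry and the compactness of $K$, we
conclude that $\re R$ is bounded from below on $K^\circ$. Thus, for small
$\epsilon>0$,
$$
\Delta g=(1+\epsilon R)\,\Delta g_1
$$
has no zeros on $K^\circ$. The other points of $K$ form pairs $\{a,a^*\}$ with
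$a\in Z\cup\{b,\infty\}$. For these, $g(a)=\infty$ while $g(a^*)$ is finite.
This proves the claim.

Finally, $q/h\in\OO(A)$ since $Z$ is disjoint from $A$. Hence
$u=(v-v_0)+\epsilon q/h$ is as small as we like.
\end{proof}

\begin{prop}\label{sphere.prop}
Let $\pi\colon S\map Q$ be a birational map that is regular on $S(\RR)$. Then
every embedding $\sigma\colon\cir\to S(\RR)$ can be approximated by real-smooth
rational curves.
\end{prop}

\begin{proof}
Let $U\subset S$ be a dense Zariski open set on which $\pi$ is an open
immersion. After a small perturbation, $\sigma$ is real analytic and its image
meets $U$. The smooth loop $\pi\circ\sigma$ does not fill the sphere, so we can
choose $z$ to be finite along it. Then $\sigma$ extends to a holomorphic
embedding $\sigma\colon A\to S(\CC)$ of a thin annulus, and
$\pi\circ\sigma=(g_0,g_0^*)$ for a non-constant $g_0\in\OO(A)$.

Embed $S$ in $\PP^N$ and write $\pi^{-1}=(P_0:\cdots:P_N)$, where the
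polynomials $P_j(z,w)$ have no common factor. They have only finitely many
common zeros, hence so do the functions $P_j(g_0,g_0^*)$ on $A$. After shrinking
$A$, the common zeros of the latter lie on $\cir$. Let $D(t)$ be the monic
polynomial with these zeros, counted with multiplicity. The functions
$P_j(g_0,g_0^*)/D\in\OO(A)$ have no common zero. They are homogeneous
coordinates of $\sigma$ on a nonempty open subset of $A$, hence on all of $A$.

Apply Proposition \ref{poles.prop} with $h:=(t-1)D$ to get $g=g_0+hu$. For small
$u$ the image of $(g,g^*)$ meets $\pi(U)$, so we obtain a morphism
$$
f:=\pi^{-1}\circ(g,g^*)\colon B\to S.
$$
Since the roots of $h$ lie on $\cir$, the quotient $h^*/h$ is a constant
multiple of $t^{-\deg h}$. Thus $D$ divides both $h$ and $h^*$ in $\OO(A)$, and
$$
\frac{P_j(g_0+hu,\ g_0^*+h^*u^*)}{D}-\frac{P_j(g_0,g_0^*)}{D}
$$
is a polynomial in $u,u^*$ with fixed coefficients in $\OO(A)$ and no constant
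term. It follows that $f|_A\to\sigma$ in the $C^\infty$-topology as $u\to0$. In
particular, $f|_A$ is an embedding for small $u$.

Suppose now that $f(t)$ is real, so that $f(t)=f(t^*)$. As $\pi$ is regular at
this point, we get $g(t)=g(t^*)$, and hence $t\in A$. Since $f$ is injective on
$A$, we conclude that $t=t^*$, that is, $t\in\cir$. Lemma \ref{crit.lem}
completes the proof.
\end{proof}

\section{Curves on the torus}\label{sec.torus}

On $T(\RR)$ we use angular coordinates $\theta=(\theta_1,\theta_2)$, where
$t_j=e^{i\theta_j}$, and the area form $\omega=d\theta_1\wedge d\theta_2$. For
$k\in\ZZ^2$ set $k^\perp:=(k_2,-k_1)$.

\begin{say}[Algebraic shears]\label{shear.say}
Let $k\in\ZZ^2$ and let $\phi$ be a real trigonometric polynomial. Then
$$
\Psi_{k,\phi}\colon\theta\mapsto
\theta+2\arctan\bigl(\phi(k\cdot\theta)\bigr)\,k^\perp
$$
is a birational diffeomorphism of $T$. Indeed, $\phi(k\cdot\theta)$ is a Laurent
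polynomial in $t_1,t_2$, and the map can be written as
$$
(t_1,t_2)\mapsto\bigl(t_1\rho^{k_2},\,t_2\rho^{-k_1}\bigr),\qtq{where}
\rho=\frac{1+i\phi(k\cdot\theta)}{1-i\phi(k\cdot\theta)}.
$$
This rational map is regular on $T(\RR)$ and preserves it, so it is defined
over $\RR$. Since $k\cdot k^\perp=0$, its inverse is $\Psi_{k,-\phi}$.
\end{say}

\begin{say}[Euler's method]\label{euler.say}
Let $V_s$, $0\leq s\leq 1$, be a smooth time-dependent vector field on the torus
and let
$$
\Phi_{s,\tau}(\theta)=\theta+\tau V_s(\theta)+O(\tau^2)
$$
be a family of maps that is smooth in $(s,\tau,\theta)$. The convergence theorem
for one-step methods \cite[Sec.II.3]{hnw} says that the composites
$$
\Phi_{(n-1)/n,\,1/n}\circ\cdots\circ\Phi_{1/n,\,1/n}\circ\Phi_{0,\,1/n}
$$
converge uniformly to the time 1 map of $V_s$ as $n\to\infty$. The convergence
holds in the $C^\infty$-topology. Indeed, the maps induced by $\Phi_{s,\tau}$ on
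jets of any fixed order form a family of the same kind for the variational
equations of $V_s$, and the same theorem applies to them.
\end{say}

\begin{prop}\label{torus.prop}
Every embedding $\sigma\colon\cir\to T(\RR)$ that is not null-homotopic can be
approximated by real-smooth rational curves.
\end{prop}

\begin{proof}
An essential embedded circle on the torus has a primitive homology class
$(m_1,m_2)$ and is smoothly isotopic to the straight circle of this class
\cite[Sec.1.2]{fm}. Choose an isotopy $\sigma_s$ from
$\sigma_0(t)=(t^{m_1},t^{m_2})$ to $\sigma_1=\sigma$ and set
$L_s:=\sigma_s(\cir)$. By Lemma \ref{crit.lem}, $\sigma_0$ parametrizes a
real-smooth rational curve. So it is enough to move $\sigma_0$ arbitrarily close
to $\sigma$ by birational diffeomorphisms.

First we extend the velocity $\partial_s\sigma_s$ to an area-preserving vector
field. Consider the field of covectors
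$\lambda_s:=\omega(\partial_s\sigma_s,\,\cdot\,)$, defined at the points of
$L_s$. Since $(m_1,m_2)\neq0$, a unique constant multiple $\kappa_s$ of
$m_1d\theta_1+m_2d\theta_2$ has the same integral over $L_s$ as $\lambda_s$.
Take coordinates $(x,y)\in\RR/\ZZ\times(-1,1)$ on a tubular neighborhood of
$L_s=(y=0)$, depending smoothly on $s$, and write
$$
\lambda_s-\kappa_s=\mu_s(x)\,dx+\nu_s(x)\,dy.
$$
Here $\int_0^1\mu_s=0$, so $\int_0^x\mu_s+y\,\nu_s(x)$ is a well defined
function. Multiplying by a cutoff in $y$ gives a function $H_s$ on the torus with
$\kappa_s+dH_s=\lambda_s$ at the points of $L_s$. Define $V_s$ by
$$
\omega(V_s,\,\cdot\,)=\kappa_s+dH_s.
$$
Then $V_s\circ\sigma_s=\partial_s\sigma_s$, hence the time 1 map of $V_s$
carries $\sigma_0$ to $\sigma$.

Next replace $H_s$ by a long partial sum of its Fourier series in $\theta$. This
changes the time 1 map arbitrarily little in the $C^\infty$-topology. A term
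$\psi(k\cdot\theta)$ of $H_s$ contributes $\psi'(k\cdot\theta)k^\perp$ to $V_s$,
and $\kappa_s$ contributes a constant vector. Thus $V_s$ is now a finite sum
$$
V_s(\theta)=\sum_k\phi_{k,s}(k\cdot\theta)\,k^\perp,
$$
where the $\phi_{k,s}$ are real trigonometric polynomials depending smoothly on
$s$. Let $\Phi_{s,\tau}$ be the composite, in some fixed order, of the shears
$\Psi_{k,\,\tau\phi_{k,s}/2}$. It is a birational diffeomorphism by
(\ref{shear.say}), and
$\Phi_{s,\tau}(\theta)=\theta+\tau V_s(\theta)+O(\tau^2)$. By (\ref{euler.say}),
the time 1 map of $V_s$ is a $C^\infty$-limit of birational diffeomorphisms.
\end{proof}

\section{Proof of the Theorem}

\begin{say}[Proof of Theorem \ref{main.thm}]
Assume (\ref{main.thm}.3). If $S(\RR)$ is a torus, then (\ref{main.thm}.1)
follows from (\ref{models.lem}.1) and Proposition \ref{torus.prop}. Otherwise it
follows from (\ref{models.lem}.2) and Proposition \ref{sphere.prop}.

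Assume (\ref{main.thm}.1), and choose a real-smooth rational curve $C$ so close
to $L$ that $C(\RR)$ is isotopic to $L$. By isotopy extension, the pairs
$\bigl(S(\RR),L\bigr)$ and $\bigl(S(\RR),C(\RR)\bigr)$ are diffeomorphic. We can
resolve the singularities of $C$ by blowing up only conjugate pairs of non-real
points. This leaves the real loci unchanged and gives (\ref{main.thm}.2).

Finally, assume (\ref{main.thm}.2) and suppose that $S(\RR)$ is a torus. By
(\ref{models.lem}.1), a birational diffeomorphism $S'\map T$ carries $C'$ to a
real-smooth rational curve on $T$. Hence (\ref{main.thm}.3) follows from the
next result, whose statement and proof come from \cite{km}.\qed
\end{say}

\begin{prop}
If $C\subset T$ is a real-smooth rational curve with real points, then the
circle $C(\RR)$ is not null-homotopic in $T(\RR)$.
\end{prop}

\begin{proof}
The arithmetic genus of a rational curve is the sum of the $\delta$-invariants
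of its singular points. The singular points of $C$ come in conjugate pairs, so
$p_a(C)$ is even. On the other hand, $p_a(C)=(d_1-1)(d_2-1)$, where $d_1,d_2$
are the degrees of the two projections $C\to B$. Thus some $d_j$ is odd. A
general real fiber of this projection contains an odd number of real points, so
the induced map $C(\RR)\to\cir$ has odd degree.
\end{proof}

\section{Related approximation problems}

\begin{say}[Loops with self-intersections]
Assume that $S$ is rational and that $S(\RR)$ is not a torus. The argument of
Section \ref{sec.poles} shows that {\it every} smooth map
$\sigma\colon\cir\to S(\RR)$ is a $C^\infty$-limit of restrictions of morphisms
$f\colon B\to S$ with $f^{-1}\bigl(S(\RR)\bigr)=\cir$.

Indeed, we may assume that $\sigma$ is an immersion. To obtain this equality in
Proposition \ref{sphere.prop}, we used the injectivity of $f|_A$ only to
separate $t$ from $t^*$. A thin annulus $A$ is covered by finitely many closed
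angular sectors on each of which $\sigma$ is an embedding. For small $u$ the
same holds for $f$, and $t$ and $t^*$ always lie in a common sector.
\end{say}

\begin{say}[Open surfaces]\label{open.say}
Theorem \ref{main.thm} remains true if $S$ and $S'$ are only smooth and
quasi-projective. Let $\bar S$ be a smooth projective compactification of $S$.
Its real locus is connected by Theorem \ref{com.thm}. If $S(\RR)$ is compact,
it therefore equals $\bar S(\RR)$. The same applies to $S'$, and we are in the
projective case.

If $S(\RR)$ is not compact, blow up a real point of $\bar S\setminus S$. This
gives a compactification whose real locus is not a torus. So $L$ can be
approximated by real-smooth rational curves, and those close to $L$ have all
their real points in $S$. Hence all three conditions hold.
\end{say}

\end{document}
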